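\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{FO}{The Farber--Oprea problem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\TC}{\operatorname{TC}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Topological complexity of very affine varieties]{Topological complexity of very affine varieties and toric arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all sequential topological complexities of the complement of an arbitrary toric arrangement. They depend only on the dimension and the rank, and they equal the zero-divisor cup lengths. The formula extends to arrangements over $(S^1)^a\times\mathbb R^b$ with $a,b\ge1$. For any very affine variety of dimension $r$, possibly singular, we compute $\TC_s$ for all $s>r$ and deduce that the Farber--Oprea rationality formula holds. General complete intersections, for which we find every $\TC_s$, show that this range of $s$ is optimal.
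\end{abstract}

\maketitle

\section{Introduction}

A motion planner on a space $X$ assigns to points $x_1,\ldots,x_s$ a path that visits them in order. The \emph{topological complexity} $\TC_s(X)$, $s\ge2$, measures how many continuous rules a planner needs \cite{Farber,Rudyak}. It is the least $k$ such that $X^s$ is covered by $k+1$ open sets, on each of which the $s$ projections to $X$ are homotopic. Its basic lower bound is the \emph{zero-divisor cup length}, the length of the longest nonzero product of classes in $H^*(X^s)$ that vanish on the diagonal.

Two questions have guided computations. Yuzvinsky conjectured that the lower bound is exact for complements of complex hyperplane arrangements, and he verified this for generic arrangements \cite{Yuz1,Yuz2}; see also \cite{FY}. The second question compares the growth of $\TC_s$ with the Lusternik--Schnirelmann category, normalized to vanish on a point \cite{FO}.

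\begin{FO}
For which finite complexes $X$ is there a polynomial $P$ such that
\begin{equation}\label{eq:FO}
\sum_{s\ge1}\TC_{s+1}(X)\,t^s=\frac{P(t)}{(1-t)^2}\qquad\text{and}\qquad P(1)=\cat(X)\,?
\end{equation}
\end{FO}

Formula \eqref{eq:FO} holds for right-angled Artin groups \cite{FO} and for torsion-free hyperbolic groups \cite{HL}. It does not hold for all finite complexes \cite{FKS}.

This paper proves \eqref{eq:FO} for every subvariety of an algebraic torus or of an abelian variety, and it settles the toric analogue of Yuzvinsky's conjecture.

\subsection{The Farber--Oprea problem for very affine varieties}

Varieties are complex and irreducible, and they may be singular. A \emph{very affine} variety is a closed subvariety of an algebraic torus. The \emph{stabilizer} of a subvariety of a commutative algebraic group is the group of translations that preserve it.

\begin{Theorem}\label{thm:main}
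Let $U\subseteq(\mathbb C^*)^n$ be a closed subvariety of dimension $r$ whose stabilizer has dimension $h$. Then $\cat(U)=r$, and for all $s\ge2$,
\[
sr-\max\{h,\,r-s+1\}\ \le\ \TC_s(U)\ \le\ sr-h .
\]
In particular $\TC_s(U)=sr-h$ for $s>r-h$, and $U$ satisfies \eqref{eq:FO}. The same statements hold for a closed subvariety of an abelian variety, with the category and both bounds doubled.
\end{Theorem}

For a general $U$ we do not determine $\TC_s(U)$ in the finite range $2\le s\le r-h$. The next two theorems close this gap for two large classes.

\subsection{Toric arrangements}

Let $G=(S^1)^a\times\mathbb R^b$, written additively. A vector $\chi\in\mathbb Z^\ell$ defines a homomorphism $\chi:G^\ell\to G$. Given nonzero $\chi_1,\ldots,\chi_m\in\mathbb Z^\ell$ and $g_1,\ldots,g_m\in G$, put
\[
M=\{x\in G^\ell\mid \chi_i(x)\ne g_i\ \text{for all } i\}.
\]
The \emph{rank} of the arrangement is the dimension of the span of the $\chi_i$. Arrangements over abelian Lie groups are studied in \cite{LTY}. For $G=\mathbb C^*$, that is, for $a=b=1$, they are the toric arrangements, and $M$ is very affine.

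\begin{Theorem}\label{thm:arr}
Suppose that $a,b\ge1$ and that the arrangement has rank $r$. Then $\cat(M)=a\ell$, and for all $s\ge2$,
\[
\TC_s(M)=a(s-1)\ell+r .
\]
This number is the zero-divisor cup length over $\mathbb F_2$. In particular, a toric arrangement of rank $r$ in $(\mathbb C^*)^\ell$ has $\TC_s(M)=(s-1)\ell+r$.
\end{Theorem}

The closest earlier computations rely on asphericity. They include almost-direct products of free groups \cite{Cohen} and the configuration space of $\ell$ points in an annulus, where $\TC_2=2\ell-1$ \cite{BR}. Theorem \ref{thm:arr} puts no condition on the arrangement.

\subsection{Complete intersections}

\begin{Theorem}\label{thm:ci}
Let $1\le r<n$, and let $U\subseteq(\mathbb C^*)^n$ be cut out by $n-r$ Laurent polynomials with $n$-dimensional Newton polytopes and general coefficients. Then for all $s\ge2$,
\[
\TC_s(U)=\min\{sr,\ (s-1)n\}.
\]
\end{Theorem}

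For linear equations, $U$ is the complement of a generic hyperplane arrangement, the case treated by Yuzvinsky. For $n=r+1$ the stabilizer is finite, and the lower bound of Theorem \ref{thm:main} is attained for every $s$. Thus neither that bound nor the range $s>r-h$ can be improved in general.

\subsection{Organization}

Section \ref{sec:main} bounds $\TC_s$ from below by the dimension of a difference variety, which is read off from the Gauss map, and proves Theorem \ref{thm:main}. Section \ref{sec:arr} constructs optimal planners for arrangements. Section \ref{sec:ci} treats complete intersections.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Preliminaries}

We use the following known facts.
\begin{enumerate}
\item[(A)] $\TC_s$ is a homotopy invariant, and it is at least the zero-divisor cup length over any field \cite{BGRT}.
\item[(B)] The category of a connected CW complex lies between its cup length and its dimension.
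\item[(C)] An affine variety of dimension $r$, singular or not, has the homotopy type of a CW complex of dimension at most $r$ \cite{Hamm,Kar}.
\item[(D)] On a smooth variety, a nonzero holomorphic form with logarithmic poles along the boundary of a normal crossing compactification has nonzero cohomology class \cite[\S3.2]{Deligne}. This applies to $d\log f_1\wedge\cdots\wedge d\log f_k$ for invertible regular functions $f_i$.
\end{enumerate}

In this section $A$ is an algebraic torus or an abelian variety, written multiplicatively, with Lie algebra $\mathfrak a$. Let $U\subseteq A$ be a closed subvariety of dimension $r$, and let $H$ be the identity component of its stabilizer.

\subsection{The Gauss map and the difference map}

For a smooth point $x\in U$, let $\tau(x)\subseteq\mathfrak a$ be the translate of $T_xU$ to the identity. This is the Gauss map of $U$. For its description by logarithmic forms when $A$ is a torus, see \cite[\S2.1]{Huh}. Consider the difference map
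\[
\delta:U^s\longrightarrow A^{s-1},\qquad (x_1,\ldots,x_s)\longmapsto(x_1x_s^{-1},\ldots,x_{s-1}x_s^{-1}),
\]
and let $d_s$ be the dimension of its image. Since $\delta$ is constant on the diagonal, it pulls back every class of positive degree to a zero-divisor.

\begin{lemma}\label{lem:dim}
We have $d_s\ge sr-\max\{h,\,r-s+1\}$.
\end{lemma}

\begin{proof}
At a smooth point of $U^s$, the kernel of $d\delta$ is isomorphic to
\[
K=\tau(x_1)\cap\cdots\cap\tau(x_s).
\]
Let $e_s$ be its dimension at a general point. Then $d_s=sr-e_s$ and $r=e_1\ge e_2\ge\cdots$.

Suppose that $e_{s+1}=e_s$, and fix general $x_1,\ldots,x_s$. Then $K\subseteq\tau(x)$ for all $x$ in a dense open subset of $U$. The invariant vector field of any $v\in K$ is tangent to $U$ on this subset. For small $t$, translation by $\exp(tv)$ therefore carries a nonempty analytic open subset of $U$ into $U$. Since $U$ is closed and irreducible, $\exp(tv)U=U$. Thus $K$ lies in the Lie algebra of $H$, and $e_s\le h$.

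It follows that $e_s$ decreases strictly as long as it exceeds $h$. Hence $e_s\le\max\{h,r-s+1\}$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $A$ is a torus, then $\TC_s(U)\ge d_s$ and $\cat(U)=r$. If $A$ is an abelian variety, then $\TC_s(U)\ge2d_s$ and $\cat(U)=2r$.
\end{lemma}

\begin{proof}
Let $A$ be a torus. The forms $d\log z_i$ of the coordinates of $A^{s-1}$ span each of its cotangent spaces. Since $\delta$ has generic rank $d_s$, some wedge product of $d_s$ of them pulls back to a nonzero form on the smooth locus of $U^s$. By (D), the corresponding product of $d_s$ zero-divisors is nonzero on the smooth locus, and hence on $U^s$. Now apply (A). The same argument for the inclusion $U\to A$ shows that the cup length of $U$ is at least $r$. Therefore $\cat(U)=r$ by (B) and (C).

Let $A$ be an abelian variety, and let $\omega$ and $\eta$ be ample classes on $A^{s-1}$ and $U^s$. The intersection number $(\delta^*\omega)^{d_s}\eta^{sr-d_s}$ is the $\omega$-degree of the image of $\delta$ times the $\eta$-degree of a general fiber, so it is positive. Since $\omega$ is a sum of products of two classes of degree one, some product of $2d_s$ zero-divisors is nonzero. In the same way $U$ has cup length $2r$, which is also its real dimension.
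\end{proof}

\subsection{The upper bound}

The next argument is a form of Grant's bound for spaces with a free group action \cite{Grant}.

\begin{lemma}\label{lem:upper}
Let $H$ act diagonally on $U^s$. Then $\TC_s(U)\le\cat(U^s/H)$.
\end{lemma}

\begin{proof}
The map $q:U^s\to U^s/H$ is a restriction of the principal bundle $A^s\to A^s/H$. Let $W$ be an open set whose inclusion in $U^s/H$ is null-homotopic. By homotopy lifting, $q^{-1}(W)$ deforms inside $U^s$ into a single orbit $H\cdot(x_1,\ldots,x_s)$. On this orbit the projections are the maps $g\mapsto gx_j$. They are homotopic because $U$ is path connected. So the projections are homotopic on $q^{-1}(W)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The quotient $U^s/H$ is a closed subvariety of $A^s/H$ of dimension $sr-h$. If $A$ is a torus, the quotient is affine, and its category is at most $sr-h$ by (B) and (C). If $A$ is an abelian variety, its category is at most $2(sr-h)$ by (B). Lemmas \ref{lem:dim}, \ref{lem:lower} and \ref{lem:upper} now give the stated bounds.

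In both cases $\TC_{s+1}(U)-\TC_s(U)=\cat(U)$ for all large $s$. This is equivalent to \eqref{eq:FO}. \qed

\section{Motion planning for toric arrangements}\label{sec:arr}

Let $G=(S^1)^a\times\mathbb R^b$ with $a,b\ge1$, and let $M\subseteq G^\ell$ be as in Theorem \ref{thm:arr}. It is a connected manifold, because the removed submanifolds have codimension $a+b\ge2$.

Split off one real factor, writing $G=G'\times\mathbb R$, and write accordingly $x=(x',x'')$ and $g_i=(g_i',g_i'')$. Choose $p\in\mathbb R^\ell$ with $\chi_i(p)\ne g_i''$ for all $i$. Then $(G')^\ell\times\{p\}$ is contained in $M$. Let $T=(S^1)^{a\ell}$ be the maximal compact subgroup of $(G')^\ell$. We have maps
\[
\iota:T\longrightarrow M,\quad \iota(y)=(y,p),\qquad\text{and}\qquad \theta:M\longrightarrow T,
\]
where $\theta$ is the projection, and $\theta\iota$ is the identity. Put $N=a(s-1)\ell$, and define
\[
\delta:M^s\longrightarrow T^{s-1}=(S^1)^N,\qquad \delta(x_1,\ldots,x_s)=\big(\theta(x_j)-\theta(x_s)\big)_{j<s}.
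\]

\subsection{Strata}

For $x\in M$ let $I(x)=\{i\mid\chi_i(x')=g_i'\}$. Let $S_I$ be the set of $x\in M$ with $I(x)=I$, and let $\rk I$ be the rank of $\{\chi_i\mid i\in I\}$.

\begin{lemma}\label{lem:strata}
\leavevmode
\begin{enumerate}
\item If $S_{I'}$ meets the closure of $S_I$, then either $I'=I$ or $\rk I'>\rk I$.
\item The inclusion $S_I\to M$ is homotopic to the restriction of $\iota\theta$.
\item The set $\theta(S_I)$ lies in finitely many cosets of the subtorus with Lie algebra $K_I\otimes\mathbb R^a$, where $K_I\subseteq\mathbb R^\ell$ is the common kernel of the $\chi_i$ with $i\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $I\subseteq I'$. Suppose that the ranks agree, and let $i\in I'$. A positive multiple of $\chi_i$ is an integer combination of the $\chi_j$ with $j\in I$. So $\chi_i(x')$ takes only finitely many values on $S_I$. It equals $g_i'$ at a limit point of $S_I$, and hence at a point of $S_I$. Thus $i\in I$.

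(2) Give $G'$ a flat invariant metric with injectivity radius greater than $1$. Choose $v$ in the Lie algebra of $(G')^\ell$ with $0<|\chi_i(v)|<1$ for all $i$. On $S_I$ define the positive continuous function
\[
\epsilon(x)=\min\Big\{1,\ \min_{i\notin I}\operatorname{dist}\big(\chi_i(x'),g_i'\big)\Big\},
\]
and consider the path
\[
\gamma_x(t)=\Big(x'+\exp\big(\epsilon(x)\,t(1-t)\,v\big),\ (1-t)x''+tp\Big),\qquad 0\le t\le1 .
\]
Its endpoints $x$ and $(x',p)$ lie in $M$. For $0<t<1$, the value of $\chi_i$ on the first component lies at a positive distance from $\chi_i(x')$, and this distance is less than $\epsilon(x)$. The value is therefore different from $g_i'$, whether or not $i\in I$. So the path stays in $M$. Finish by contracting the Euclidean factors of $(G')^\ell\times\{p\}$.

(3) The equations $\chi_i(x')=g_i'$, $i\in I$, confine $\theta(x)$ to a coset of a closed subgroup of $T$ with the stated Lie algebra.
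\end{proof}

\subsection{The upper bound}

For $\mathbf I=(I_1,\ldots,I_s)$ put
\[
S_{\mathbf I}=S_{I_1}\times\cdots\times S_{I_s},\qquad k(\mathbf I)=\sum_j\rk I_j,\qquad \rho(\mathbf I)=\rk(I_1\cup\cdots\cup I_s).
\]
The linear map $\prod_jK_{I_j}\to(\mathbb R^\ell)^{s-1}$ given by $(v_j)\mapsto(v_j-v_s)_{j<s}$ has a kernel of dimension $\ell-\rho(\mathbf I)$. By Lemma \ref{lem:strata}(3), $\delta(S_{\mathbf I})$ lies in finitely many cosets of a subtorus of dimension
\[
D(\mathbf I)=a\big(s\ell-k(\mathbf I)-\ell+\rho(\mathbf I)\big)=N-a\big(k(\mathbf I)-\rho(\mathbf I)\big).
\]
The projection of these cosets to any $D(\mathbf I)+1$ coordinates has measure zero. Hence we can choose $c\in(S^1)^N$ such that, for every $\mathbf I$, each point of $\delta(S_{\mathbf I})$ agrees with $c$ in at most $D(\mathbf I)$ coordinates.

For $\mathbf x\in S_{\mathbf I}$ define
\[
J(\mathbf x)=\{\nu\mid\delta_\nu(\mathbf x)=c_\nu\},\qquad \lambda(\mathbf x)=k(\mathbf I)+|J(\mathbf x)| .
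\]
Since $k\ge\rho$ and $a\ge1$, we have
\begin{equation}\label{eq:level}
0\le\lambda\le k+D=N+\rho-(a-1)(k-\rho)\le N+r .
\end{equation}

\begin{lemma}\label{lem:level}
Each level set of $\lambda$ has an open neighborhood on which the $s$ projections to $M$ are homotopic.
\end{lemma}

\begin{proof}
Partition $M^s$ into the finitely many pieces $S_{\mathbf I,J}$ on which $\mathbf I$ and $J$ are constant. Suppose that $S_{\mathbf I',J'}$ meets the closure of $S_{\mathbf I,J}$. Then $J\subseteq J'$. By Lemma \ref{lem:strata}(1), either the two pieces are equal or $\lambda$ is strictly larger on $S_{\mathbf I',J'}$. Thus $\lambda$ is upper semicontinuous, its level sets are locally closed, and each level set is the topological disjoint union of its pieces.

On $S_{\mathbf I,J}$, Lemma \ref{lem:strata}(2) shows that the $j$th projection is homotopic to $\mathbf x\mapsto\iota\theta(x_j)$. On the same piece, $\delta$ takes values in the contractible set
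\[
\prod_{\nu\in J}\{c_\nu\}\times\prod_{\nu\notin J}\big(S^1\setminus\{c_\nu\}\big).
\]
So each map $\theta(x_j)-\theta(x_s)$ is null-homotopic, and $\theta(x_j)$ is homotopic to $\theta(x_s)$. The projections are therefore homotopic on every piece, and hence on every level set.

Finally, two maps from a metric space to a manifold that are homotopic on a closed subset are homotopic on a neighborhood of it. Apply this in an open set in which the level set is closed.
\end{proof}

\subsection{The lower bound}

We use coefficients in $\mathbb F_2$ and put $d=a+b-1\ge1$. Renumber so that $\chi_1,\ldots,\chi_r$ are independent. Since $G$ is not compact, $H^{d+1}(G)=0$. So some class in $H^d(G\setminus\{g_i\})$ is nonzero on small spheres around $g_i$. Let $\omega_i\in H^d(M)$ be its pullback by $\chi_i$.

The next lemma adapts the flag cycles familiar from hyperplane arrangements.

\begin{lemma}\label{lem:spheres}
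There is a map $\sigma:(S^d)^r\to M$ such that $\theta\sigma$ is null-homotopic and $\sigma^*(\omega_1\cdots\omega_r)\ne0$.
\end{lemma}

\begin{proof}
The homomorphism $(\chi_1,\ldots,\chi_r):G^\ell\to G^r$ is onto. Choose $x_0$ with $\chi_i(x_0)=g_i$ for $i\le r$. Choose $v_1,\ldots,v_r\in\mathbb R^\ell$ dual to $\chi_1,\ldots,\chi_r$. View $S^d$ as the unit sphere in the Lie algebra of $G$, and for small $\varepsilon>0$ put
\[
\sigma(u_1,\ldots,u_r)=x_0+\exp\Big(\sum_{j=1}^r\varepsilon^j\,v_j\otimes u_j\Big).
\]
We check that the image lies in $M$. Let $1\le i\le m$. If $\chi_i(x_0)\ne g_i$, then $\chi_i\sigma$ misses $g_i$ for small $\varepsilon$. Otherwise
\[
\chi_i\sigma(u)-g_i=\exp\Big(\sum_j\varepsilon^j\chi_i(v_j)\,u_j\Big).
\]
The numbers $\chi_i(v_j)$ are not all zero, since $\chi_i$ is a nonzero vector in the span of $\chi_1,\ldots,\chi_r$. The first nonzero term of the sum dominates the others, so $\chi_i\sigma$ again misses $g_i$.

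The image of $\sigma$ lies in a small ball of $G^\ell$, so $\theta\sigma$ is null-homotopic. For $i\le r$ we have $\chi_i\sigma(u)=g_i+\exp(\varepsilon^iu_i)$. Hence $\sigma^*\omega_i$ is the generator coming from the $i$th sphere.
\end{proof}

\subsection{Proof of Theorem \ref{thm:arr}}

Lemma \ref{lem:level} and \eqref{eq:level} give $\TC_s(M)\le N+r$.

Let $t_1,\ldots,t_{a\ell}\in H^1(M)$ be the pullbacks by $\theta$ of a basis of $H^1(T)$. Write $\alpha^{(j)}$ for the pullback of a class $\alpha$ from the $j$th factor of $M^s$. Consider the product of $N+r$ zero-divisors
\[
\Pi=\prod_{j<s}\prod_{\nu=1}^{a\ell}\big(t_\nu^{(j)}-t_\nu^{(s)}\big)\cdot\prod_{i=1}^r\big(\omega_i^{(s)}-\omega_i^{(1)}\big).
\]
Pull it back to $T^{s-1}\times(S^d)^r$ by $\iota\times\cdots\times\iota\times\sigma$. The classes $t_\nu^{(s)}$ become zero, so the first product becomes the top class of $T^{s-1}$. This class annihilates the pullback of each $\omega_i^{(1)}$, because $d\ge1$. What remains is the top class of $T^{s-1}$ times $\sigma^*(\omega_1\cdots\omega_r)$, which is nonzero. Thus $\Pi\ne0$, and (A) gives $\TC_s(M)\ge N+r$.

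It remains to find the category. Since $T$ is a retract of $M$, we have $\cat(M)\ge a\ell$. For the converse, repeat the construction of $\lambda$ on $M$ itself, with $\theta$ in place of $\delta$. The inclusion into $M$ is then null-homotopic near each level set. On $S_I$ the level is at most $\rk I+a(\ell-\rk I)\le a\ell$. \qed

\medskip

Taking the characters $x_i-x_j$ gives the following formula for collision-free motion.

\begin{corollary}
Let $\Gamma$ be a simple graph with $\ell$ vertices and $\kappa$ components. Let $M$ be the space of $\ell$-tuples in $(S^1)^a\times\mathbb R^b$, $a,b\ge1$, in which adjacent vertices occupy distinct points. Then
\[
\TC_s(M)=a(s-1)\ell+\ell-\kappa .
\]
\end{corollary}

\begin{remark}
The hypothesis $b\ge1$ is needed. If $G$ is an elliptic curve, then
\[
\TC_s(M)=2(s-1)(\ell-r)+sr .
\]
Indeed, after a change of basis $M=G^{\ell-r}\times M'$, where $M'\subseteq G^r$ is the complement of an ample divisor. Thus $M'$ is affine, and $\TC_s(M')\le\cat((M')^s)\le sr$. The upper bound follows from the subadditivity of $\TC_s$ under products and its value on tori \cite{BGRT}.

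For the lower bound, write $G^r=(S^1)^r\times(S^1)^r$. For general $y$, the space $M$ contains both $G^{\ell-r}\times(S^1)^r\times\{y\}$ and $G^{\ell-r}\times\{y\}\times(S^1)^r$. On the product of the first torus with $s-1$ copies of the second, the difference map to $(G^\ell)^{s-1}$ is an affine map of tori. Its rank is $2(s-1)(\ell-r)+sr$, so there is a nonzero product of that many zero-divisors. For configuration spaces of the two-dimensional torus this recovers results of \cite{CF,GG}. We do not determine $\TC_s(M)$ for compact $G$ of dimension at least three.
\end{remark}

\section{General complete intersections}\label{sec:ci}

Call a map \emph{$k$-connected} if it induces isomorphisms on $\pi_i$ for $i<k$ and a surjection on $\pi_k$. We use the Lefschetz theorem in the following form \cite[Part II, \S1.2]{GM}. If $X$ is a smooth connected variety and $X\to\mathbb P^L$ has finite fibers, then the inclusion of the preimage of a general hyperplane is $(\dim X-1)$-connected.

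The monomials of a Laurent polynomial with $n$-dimensional Newton polytope define a map with finite fibers from $(\mathbb C^*)^n$ to a projective space. Apply the theorem once for each equation. It follows that the variety $U$ of Theorem \ref{thm:ci}, which is smooth by Bertini's theorem, has an $r$-connected inclusion into $(\mathbb C^*)^n$.

\subsection{The upper bound}

We compare the path fibration with a covering space by means of fiberwise joins, a technique due to Dranishnikov \cite{Dran}; see also \cite{FGLO}. Recall Schwarz's theorem \cite{Schwarz}: a paracompact base of a fibration is covered by $k+1$ open sets that admit sections if and only if the $(k+1)$-fold fiberwise join has a section.

\begin{lemma}\label{lem:join}
Let $2\le r<n$. Let $X$ be a CW complex of dimension at most $r$ with an $r$-connected map to $(S^1)^n$. Then $\TC_s(X)\le(s-1)n$.
\end{lemma}

\begin{proof}
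Put $N=(s-1)n$. Let $E\to X^s$ be the fibration associated with the diagonal. It has a section over an open set exactly when the projections are homotopic there. Its fiber is $F=(\Omega X)^{s-1}$.

The fibration factors through the covering $\overline E\to X^s$ with fiber $\pi_0F$, which corresponds to the diagonal subgroup of $\pi_1(X^s)=(\mathbb Z^n)^s$. This covering is a pullback of $\mathbb R^N\to(S^1)^N$. Since $\cat((S^1)^N)=N$, the $(N+1)$-fold fiberwise join of $\overline E$ has a section.

We have $\pi_i(X)=0$ for $1<i<r$, so the map $F\to\pi_0F$ is $(r-1)$-connected. Joining a map with the identity of a nonempty space raises its connectivity by at least one. Changing one factor at a time, we see that
\[
F^{*(N+1)}\longrightarrow(\pi_0F)^{*(N+1)}
\]
is $(N+r-1)$-connected. Moreover,
\[
(N+r-1)-sr=(s-1)(n-r)-1\ge0 ,
\]
so the connectivity is at least $\dim X^s$. The section therefore lifts, up to homotopy, to the $(N+1)$-fold fiberwise join of $E$. Schwarz's theorem gives $\TC_s(X)\le N$.
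\end{proof}

\subsection{Proof of Theorem \ref{thm:ci}}

Put $q=\min\{sr,(s-1)n\}$. Theorem \ref{thm:main} gives $\TC_s(U)\le sr$. If $(s-1)n<sr$, then $r\ge2$, and (C) and Lemma \ref{lem:join} give $\TC_s(U)\le(s-1)n$. Hence $\TC_s(U)\le q$.

For the lower bound, let $t_1,\ldots,t_n$ be the standard generators of $H^*((\mathbb C^*)^n;\mathbb Q)$. Restriction to $U$ is injective in degrees at most $r$ by connectivity, and it is zero in higher degrees by (C). So the monomials $t_{B_1}\otimes\cdots\otimes t_{B_s}$ with all $|B_j|\le r$ are linearly independent in $H^*(U^s)$, and all other monomials vanish there.

Divide $1,\ldots,q$ into $s$ consecutive blocks of length at most $r$. Let $B_j\subseteq\{1,\ldots,n\}$ be the set of residues of the $j$th block modulo $n$. Since $r<n$, we have $\sum_j|B_j|=q$. Since $q\le(s-1)n$, each $i$ is missing from some $B_{j(i)}$. The product of $q$ zero-divisors
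\[
\prod_{j=1}^s\prod_{i\in B_j}\big(t_i^{(j)}-t_i^{(j(i))}\big)
\]
contains $t_{B_1}\otimes\cdots\otimes t_{B_s}$ with coefficient $\pm1$, because every other term of the expansion involves some $t_i^{(j(i))}$. The product is therefore nonzero, and $\TC_s(U)\ge q$ by (A). \qed

\end{document}
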